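\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\def\Cc{\mathcal{C}}
\def\Ee{\mathcal{E}}
\def\Ll{\mathcal{L}}
\def\Rr{\mathcal{R}}
\def\Cat{\mathrm{Cat}}
\def\Set{\mathrm{Set}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{sct}[thm]{}

\title{Comprehension schemes as localised slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}We give a short proof of the theorem of Berger and Kaufmann that consistent comprehension schemes correspond to complete orthogonal factorisation systems. The values of such a scheme are obtained from the slice categories by inverting the connected morphisms. This description yields the factorisation system, the converse construction and its uniqueness up to pseudo-natural equivalence.\end{abstract}

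\maketitle

\section*{Introduction}

The aim of this note is to simplify the proof of the correspondence between comprehension schemes and factorisation systems due to Berger and Kaufmann \cite{BK}. In their variant of Lawvere's notion \cite{Law}, a \emph{comprehension scheme} $P$ on a category $\Ee$ consists of categories $PB$ with terminal objects $\star$, related by adjunctions $f_!\dashv f^*$, such that $f\mapsto f_!(\star)$ exhibits $PB$ as a reflective subcategory of $\Ee/B$. The objects of this subcategory are the \emph{$P$-coverings}, and $f$ is \emph{$P$-connected} if $f_!(\star)$ is terminal. The scheme is \emph{consistent} if each $P$-covering $g:A\to B$ identifies $PA$ with $PB/g_!(\star)$. The model case is $PB=\Set^B$ on $\Cat$, which underlies the comprehensive factorisation of Street and Walters \cite{SW}.\vspace{1ex}

We prove the following statement (cf. Theorems \ref{direct} and \ref{converse}):

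\begin{theorem}[Berger--Kaufmann]\label{main}If $P$ is a consistent comprehension scheme on $\Ee$, then the pair ($P$-connected morphisms, $P$-coverings) is a complete orthogonal factorisation system. Each complete orthogonal factorisation system on $\Ee$ is of this form, for a consistent comprehension scheme which is unique up to equivalence.\end{theorem}

The proof is guided by one observation: \emph{$PB$ is the slice $\Ee/B$ with the connected morphisms inverted}. Starting from a scheme, we read off orthogonality from the fact that $\Ee/B\to PB$ inverts connected morphisms. Starting from a factorisation system, we take the observation as a definition. The resulting scheme is strictly functorial, and its uniqueness comes from the universal property of localisation.

The original proof first shows, by an analysis of liftings to objects of elements, that consistency amounts to composability and left cancellability of coverings \cite[Proposition 1.5]{BK}. This is its longest step. It then obtains diagonal fillers as sections of pulled back coverings. Both steps disappear here. Composability is a by-product, cancellability is not used, and pullbacks serve only to match completeness with the existence of the functors $f^*$. Moreover, there are no coherence isomorphisms to construct in the converse, and the equivalence of schemes, which \cite{BK} spells out objectwise, comes with its pseudo-naturality.

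The ingredients are classical. Localisation goes back to Gabriel and Zisman \cite{GZ}, Lemma \ref{local} is well known (cf. \cite[Tag 04KT]{Lu}), and orthogonality between a reflective subcategory and the morphisms inverted by the reflection is basic to Cassidy--H\'ebert--Kelly \cite{CHK}. The arguments for factorisation and completeness in Theorem \ref{direct} are condensed forms of those of \cite[Lemma 1.6]{BK}. Theorem \ref{main} has a fibrational forerunner in Hughes--Jacobs \cite{HJ}. Pisani \cite[Section 3]{Pi} describes the reflections of slices and the bifibration attached to a factorisation system, and Palm \cite{Pa} characterises the associated covariant pseudo-functors. There are also general recognition principles for right classes, cf. Im--Kelly \cite{IK}, \cite[Section 2]{HN} and \cite[Lemma A.0.3]{LMN}, but these take closure properties of the class as input. What we add is the use of localised slices to construct and classify the schemes, and the shorter argument which results. The proof uses only the existence of localisations and elementary facts about adjunctions.\vspace{1ex}

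Section \ref{orthogonality} expresses orthogonality in terms of local objects.

Section \ref{schemes} proves Theorem \ref{main}.

Section \ref{complements}, which is not needed for the proof, recovers the model and the consistency criterion of \cite{BK}.

\section{Local objects and orthogonality}\label{orthogonality}

Let $W$ be a class of morphisms of a category $\Cc$. The \emph{localisation} $q:\Cc\to\Cc[W^{-1}]$ formally adjoins inverses to the members of $W$, cf. \cite[I.1]{GZ}. It is the identity on objects, and any functor which inverts $W$ factors uniquely through $q$. Since the morphisms of $\Cc[W^{-1}]$ are zigzags of morphisms of $\Cc$, a transformation between functors on $\Cc[W^{-1}]$ is natural as soon as it is natural on $\Cc$. For large $\Cc$ we form the localisation in a larger universe. This is harmless, because the localisations in Theorem \ref{converse} are equivalent to full subcategories of slices of $\Ee$.

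An object $x$ of $\Cc$ is \emph{local} if the presheaf $\Cc(-,x)$ inverts $W$.

\begin{lma}\label{local}If $x$ is local, then $q:\Cc(a,x)\to\Cc[W^{-1}](a,x)$ is bijective for all $a$. In particular, a member of $W$ with local domain and codomain is invertible.\end{lma}

\begin{proof}The presheaf $\Cc(-,x)$ descends to a presheaf $H$ on $\Cc[W^{-1}]$, and $q$ to a natural transformation $H\to\Cc[W^{-1}](-,x)$. Put $\sigma(\phi)=H(\phi)(1_x)$. Then $\sigma(q(u))=u$ by definition of $H$, and $q(\sigma(\phi))=\phi$ by naturality. Thus $q$ is fully faithful on local objects, and so reflects isomorphisms between them.\end{proof}

\begin{sct}\label{ofs}\textbf{Factorisation systems.} An \emph{orthogonal factorisation system} on $\Ee$ (cf. \cite{FK}) is a pair $(\Ll,\Rr)$ of classes of morphisms, each containing the isomorphisms and closed under composition, such that every morphism can be written as $rl$ with $l\in\Ll$ and $r\in\Rr$, and every commutative square
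$$\xymatrix{A\ar[r]^u\ar[d]_l&C\ar[d]^r\\A'\ar[r]_v\ar@{.>}[ru]&B}$$
with $l\in\Ll$ and $r\in\Rr$ has a unique diagonal. It is \emph{complete} if the members of $\Rr$ admit pullbacks along all morphisms of $\Ee$.

For any class $\Ll$, we use the same letter for the morphisms of $\Ee/B$ whose underlying morphism lies in $\Ll$. Read over $B$, the square consists of morphisms $l:vl\to v$ and $u:vl\to r$, and a diagonal is an extension of $u$ along $l$. Therefore \emph{$r$ has unique diagonals against all members of $\Ll$ if and only if $r$ is a local object of $\Ee/B$}. In this case we call $r$ a \emph{local morphism}. Isomorphisms are local. So is a composite $rr'$ of local morphisms, as one sees by filling first against $r$ and then against $r'$.\end{sct}

\section{Comprehension functors and localisation}\label{schemes}

A \emph{comprehension scheme} on $\Ee$ is a category-valued pseudo-functor $B\mapsto PB$, $f\mapsto f_!$, such that each $PB$ has a chosen terminal object $\star$, each $f_!$ has a right adjoint $f^*$, and each \emph{comprehension functor}
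$$c_B:\Ee/B\to PB,\qquad f\mapsto f_!(\star),$$
has a fully faithful right adjoint $p_B$. Writing $t_u:u_!(\star)\to\star$ for the unique morphism, the value of $c_B$ on a morphism $u:gu\to g$ of $\Ee/B$ is by definition
\begin{equation}\label{formula}c_B(u):\ (gu)_!(\star)\cong g_!u_!(\star)\xrightarrow{\ g_!(t_u)\ }g_!(\star).\end{equation}

A morphism $f:A\to B$ is \emph{connected} if $t_f$ is invertible. It is a \emph{covering} if the unit $\eta_f:f\to p_Bc_B(f)$ is invertible, i.e. if $f$ lies in the essential image of $p_B$. Thus $c_B$ restricts to an equivalence from the coverings of $B$ to $PB$. The scheme is \emph{consistent} if for each covering $g:A\to B$ the functor $PA\to PB/g_!(\star)$ induced by $g_!$ is an equivalence. An \emph{equivalence of schemes} is a pseudo-natural transformation whose components are equivalences. It automatically respects terminal objects and right adjoints, and has a pseudo-natural quasi-inverse.

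Formula (\ref{formula}) has two immediate consequences.
\begin{itemize}
\item[(A)]Each $c_B$ inverts the connected morphisms.
\item[(B)]The isomorphisms $(fa)_!(\star)\cong f_!a_!(\star)$ define natural isomorphisms $c_B(f\circ-)\cong f_!c_A$ which make $c:\Ee/-\to P$ pseudo-natural.
\end{itemize}
Indeed, both paths in the naturality square of (B) at $u:au\to a$ are $f_!a_!(t_u)$ preceded by the canonical isomorphism $(fau)_!(\star)\cong f_!a_!u_!(\star)$. Compatibility with composites and identities is given by the coherence axioms of $P$, evaluated at $\star$.

\begin{thm}\label{direct}The connected morphisms and the coverings of a consistent comprehension scheme form a complete orthogonal factorisation system.\end{thm}

\begin{proof}Let $\Ll$ be the class of connected morphisms. By pseudo-functoriality it contains the isomorphisms and is closed under composition.

\emph{Orthogonality.} The presheaf $\Ee/B(-,p_BX)\cong PB(c_B(-),X)$ inverts $\Ll$ by (A). Hence coverings are local.

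\emph{Factorisation.} We have $f=r\eta_f$, where $r=p_Bc_B(f)$ is a covering. The counit of $c_B\dashv p_B$ is invertible, hence so is $c_B(\eta_f)$, hence by (\ref{formula}) so is $r_!(t_{\eta_f})$. By consistency $r_!$ is an equivalence followed by the projection from a slice, so it reflects isomorphisms. Thus $\eta_f$ is connected.

\emph{Composition.} If $f$ is local, then $\eta_f$ is a member of $\Ll$ between local objects, and is invertible by Lemma \ref{local}. The coverings are therefore exactly the local morphisms, which include the isomorphisms and compose, cf. Section \ref{ofs}.

\emph{Completeness.} For $f:A\to B$ and $X$ in $PB$, (B) and the adjunctions give
$$\Ee/B(f\circ-,p_BX)\cong PB(f_!c_A(-),X)\cong\Ee/A(-,p_Af^*X).$$
This says that $p_Af^*X$ is a pullback of $p_BX$ along $f$.\end{proof}

\begin{thm}\label{converse}Let $(\Ll,\Rr)$ be a complete orthogonal factorisation system on $\Ee$. The localised slices $QB=(\Ee/B)[\Ll^{-1}]$ form a consistent comprehension scheme whose connected morphisms are $\Ll$ and whose coverings are $\Rr$. Any comprehension scheme with these two classes is equivalent to $Q$.\end{thm}

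\begin{proof}Let $q_B:\Ee/B\to QB$ be the localisation and $\Rr_B\subset\Ee/B$ the full subcategory on the members of $\Rr$. The objects of $\Rr_B$ are local by orthogonality, and every object of $QB$ is isomorphic to one of them by factorisation. By Lemma \ref{local}, $q_B$ therefore restricts to an equivalence
\begin{equation}\label{equivalence}\Rr_B\xrightarrow{\ \simeq\ }QB.\end{equation}
In particular $\star=1_B$ is terminal in $QB$.

\emph{The scheme.} For $f:A\to B$, the functor $f\circ-$ leaves underlying morphisms unchanged, so it descends to $f_!:QA\to QB$. This makes $Q$ a strict functor, and by (\ref{formula}) its comprehension functor is $q_B$ itself. Let $p_B:QB\to\Rr_B\subset\Ee/B$ be quasi-inverse to (\ref{equivalence}). It is fully faithful, and it is right adjoint to $q_B$ since
$$\Ee/B(a,p_BX)\cong QB(a,p_BX)\cong QB(a,X)$$
by Lemma \ref{local}. For $r$ in $\Rr_B$, the pullback $f^*r$ satisfies $\Ee/A(-,f^*r)\cong\Ee/B(f\circ-,r)$. Hence $f^*r$ is local, and Lemma \ref{local} turns this isomorphism into $QA(-,f^*r)\cong QB(f_!(-),r)$. In view of (\ref{equivalence}), $f_!$ has a right adjoint.

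\emph{The two classes.} The essential image of $p_B$ is $\Rr_B$, so the coverings are $\Rr$. If $f\in\Ll$, then $f:f\to1_B$ is invertible in $QB$, so $f$ is connected. Conversely, let $f=rl$ be connected, with $l\in\Ll$ and $r\in\Rr$. Then $r\cong f\cong1_B$ in $QB$, so $r$ is invertible by (\ref{equivalence}) and $f\in\Ll$.

\emph{Consistency.} Let $g:A\to B$ belong to $\Rr$. By Lemma \ref{local} every morphism $b\to g$ of $QB$ comes from $\Ee/B$, so $g_!:QA\to QB/g$ is surjective on objects. It is fully faithful because (\ref{equivalence}) identifies it with $g\circ-:\Rr_A\to\Rr_B/g$, which is a restriction of the isomorphism $\Ee/A\cong(\Ee/B)/g$ to full subcategories.

\emph{Uniqueness.} Let $P$ be a scheme with classes $\Ll$ and $\Rr$. By (A) its comprehension functors factor as $c_B=\Phi_Bq_B$. The isomorphisms of (B) descend, with the same components, to natural isomorphisms $\Phi_Bf_!\cong f_!\Phi_A$, so that $\Phi:Q\to P$ is pseudo-natural. The composite of (\ref{equivalence}) with $\Phi_B$ is the restriction of $c_B$ to coverings, which is an equivalence. Hence $\Phi_B$ is an equivalence.\end{proof}

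This completes the proof of Theorem \ref{main}.

\section{Right classes and consistency}\label{complements}

\begin{rmk}Transporting $Q$ along the equivalences (\ref{equivalence}) gives an equivalent scheme $B\mapsto\Rr_B$, in which $f_!(a)$ is the right factor of $fa$ and $f^*$ is pullback. This is the scheme $P_{(\Ll,\Rr)}$ of \cite[Theorem 1.8]{BK}, so Theorem \ref{converse} also yields that statement with its particular choice of model.\end{rmk}

The criterion \cite[Proposition 1.5]{BK} now follows from the main theorem, and its cancellation hypothesis turns out to be redundant. The implication from (b) to (c) below is the usual argument for reflective classes of morphisms, cf. \cite{IK,HN}.

\begin{cor}For a comprehension scheme $P$, the following are equivalent:
\begin{itemize}
\item[(a)]$P$ is consistent;
\item[(b)]coverings are closed under composition;
\item[(c)]every unit $\eta_f$ is connected.
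\end{itemize}
Under these conditions, if $g$ and $gf$ are coverings then so is $f$.\end{cor}

\begin{proof}Theorem \ref{direct} shows that (a) implies (b). Its proof uses consistency only to obtain (c). Hence if (c) holds, $P$ induces a complete factorisation system and is equivalent to the consistent scheme $Q$ of Theorem \ref{converse}, which gives (a).

Assume (b). Write $f=r\eta$ and $\eta=s\eta'$, where $\eta:A\to E$ is the unit at $f$ and $\eta'$ is the unit at $\eta$. Since $rs$ is a covering, there is a morphism $d:r\to rs$ with $d\eta=\eta'$. Universality of $\eta$ gives $sd=1$. Then $ds$ is an endomorphism of $s$ over $E$ with $ds\eta'=\eta'$, so $ds=1$ by universality of $\eta'$. Thus $s=p_Ec_E(\eta)$ is terminal in $\Ee/E$. As $p_E$ is fully faithful, $c_E(\eta)$ is terminal, which proves (c).

Finally, let $g$ and $gf$ be coverings and write $f=r\eta_f$. Then $\eta_f:gf\to gr$ is a connected morphism between local objects, and is invertible by Lemma \ref{local}.\end{proof}

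\end{document}
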